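\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\begin{document}

\title[The genus two Goeritz group]{\bf A Short Proof Of The Presentation For The Genus Two Goeritz Group Of The $3$-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it Akbas showed that Scharlemann's complex of reducing spheres for the genus two Heegaard splitting of $S^3$ deformation retracts onto a tree, and deduced a finite presentation of the Goeritz group $\mathcal H_2$. We give a short proof from first principles. It applies one elementary lemma on waves to both handlebodies and then counts arcs.}
\end{abstract}

\maketitle

\section{Introduction}

The Goeritz group $\mathcal H_2$ consists of the isotopy classes of orientation preserving homeomorphisms of the pair $(S^3,V)$, where $V$ is an unknotted handlebody of genus two. Goeritz \cite{Go} found a finite generating set in 1933. Scharlemann \cite{Sc} reproved this by showing that a complex $\Gamma$ of reducing spheres is connected. This complex has a graph $\tilde\Gamma$ as a spine, and the group has generators $\alpha,\beta,\gamma,\delta$; all of these are defined in Section \ref{sec:prelim}. Akbas \cite{Ak} then proved the following two theorems, of which we give a new proof.

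\begin{theorem}\label{tree}
The graph $\tilde\Gamma$ is a tree, so $\Gamma$ is contractible. There is an algorithm that finds the shortest path between any two vertices of $\tilde\Gamma$.
\end{theorem}

\begin{theorem}\label{presentation}
\begin{description}
\item[i] The group $\mathcal H_2$ has generators $\alpha,\beta,\gamma,\delta$ and defining relations
\begin{gather*}
\alpha^2=\gamma^2=\delta^3=(\alpha\gamma)^2=\alpha\delta\alpha\delta^{-1}=\alpha\beta\alpha\beta^{-1}=1,\\
\gamma\beta\gamma=\alpha\beta,\qquad \delta=\gamma\delta^2\gamma .
\end{gather*}
\item[ii] $\mathcal H_2\cong\big((\mathbb Z\oplus\mathbb Z_2)\rtimes\mathbb Z_2\big)\underset{\mathbb Z_2\oplus\mathbb Z_2}{\ast}\big((\mathbb Z_3\rtimes\mathbb Z_2)\oplus\mathbb Z_2\big)$.
\end{description}
\end{theorem}

Akbas starts from Scharlemann's theorem and goes through a long list of configurations of arcs. The simplest earlier proof we know is Cho's \cite{Ch}. Cho shows that primitive discs are closed under surgery, using a theorem of Gordon \cite{Gor} and a property of primitive elements in the free group of rank two. He then proves a contractibility criterion for flag complexes, applies it to the primitive disc complex and to its links, and identifies the resulting tree with $\tilde\Gamma$.

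We work with the reducing curves themselves. Such a curve bounds a disc on both sides of the Heegaard surface, so one lemma on waves (Lemma \ref{wave}) applies to it twice. Comparing the two applications (Lemma \ref{twice}) and counting arcs gives a pair of inequalities (Proposition \ref{main}). These yield connectivity, the absence of cycles and the algorithm together. Primitive discs, Gordon's theorem, primitive words and the contractibility criterion are not needed. Nor do we assume any result of \cite{Sc}, \cite{ST}, \cite{Ak} or \cite{Ch}. We use only standard facts about surfaces and handlebodies, and the theorem on groups acting on trees.

Several of the ideas have earlier sources. The wave lemma is essentially known; see Masur \cite{Ma} and Hamenst\"adt and Hensel \cite[Section 4]{HH}. Trees built from disc surgery in a genus two handlebody appear in \cite{CM} and \cite{HH}. The forbidden subarc in Lemma \ref{twice} is adapted from the subword $xy^{\pm1}x^{-1}$ in Cho's proof of \cite[Theorem 2.3]{Ch}. The plan of showing that there is only one way down from each vertex is Akbas's, although his complexity is different. Palaparthi and Panda \cite{PP} give a descent algorithm with a complexity close to ours, relying on lemmas from \cite{Sc} and \cite{Ak}.

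\section{Preliminaries}\label{sec:prelim}

Let $W$ be the closure of $S^3\setminus V$ and let $T=\partial V$. A \emph{curve} is an essential simple closed curve on $T$, taken up to isotopy, and $K\cdot L$ denotes geometric intersection number. A curve is \emph{reducing} if it bounds a disc in $V$ and a disc in $W$. The two discs form a reducing sphere, so a reducing curve separates $T$.

\begin{definition}
The vertices of $\Gamma$ are the reducing curves. A set of vertices spans a simplex if any two of them have intersection number $4$. The graph $\tilde\Gamma$ is obtained by joining the barycenter of each $2$-simplex to its three corners.
\end{definition}

We use the symmetric model of \cite{Sc}, with the labels of \cite{Ak}. Let $F$ be the unit sphere in $\mathbb R^3\subset S^3$ with three small congruent round holes, centered at equally spaced points of the equator. Put $V=\{rp: p\in F,\ \frac12\le r\le2\}$. The boundary circles $A,B,C$ of $F$ bound discs in $W$. The equatorial plane meets $V$ in three discs, with boundaries $X,Y,Z$. We name these so that each of
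\[
A,\ Z,\ B,\ X,\ C,\ Y
\]
crosses its two neighbors in this cyclic order once and misses the other three. The vertical plane through the origin and the center of $A$ meets $T$ in a reducing curve $P$. It satisfies $P\cdot X=2$, and it divides $T$ into one-holed tori $T^-\supset B\cup Z$ and $T^+\supset C\cup Y$.

Define four homeomorphisms of $(S^3,V)$.
\begin{itemize}
\item $\alpha$ is reflection in the equatorial plane followed by inversion in the unit sphere. It has six fixed points on $T$, and it reverses each of the six curves above.
\item $\gamma$ is the half-turn about the line through the origin and the center of $A$. It preserves $P$ and $X$, and it interchanges $T^-$ and $T^+$.
\item $\delta$ is the rotation of order three about the vertical axis, with $X\mapsto Y\mapsto Z\mapsto X$.
\item $\beta$ is the half twist along the reducing sphere of $P$. Outside a collar of this sphere it is the identity on the side of $T^-$ and equals $\alpha$ on the side of $T^+$. Across the collar it rotates through an angle increasing from $0$ to $\pi$.
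\end{itemize}
Restriction to $T$ embeds $\mathcal H_2$ in the mapping class group of $T$, because a homeomorphism of a handlebody is determined up to isotopy by its boundary values. The relations of Theorem \ref{presentation} hold. Those without $\beta$ are clear from the model. The other two are clear outside the collar, and on its intersection with $T$ they follow from the formulas
\[
\alpha(\theta,t)=(\theta+\pi,t),\quad \gamma(\theta,t)=(-\theta,-t),\quad \beta(\theta,t)=\big(\theta+\tfrac{\pi}{2}(1+t),t\big),
\]
where $(\theta,t)\in(\mathbb R/2\pi\mathbb Z)\times[-1,1]$.

Give $T$ an $\alpha$-invariant hyperbolic metric and represent all curves by geodesics. Then curves intersect minimally and form no bigons. We need four standard facts; see \cite{FM} for background.

\begin{description}
\item[F1] The involution $\alpha$ is hyperelliptic, so in genus two it maps every simple closed geodesic onto itself \cite{HS}.
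\item[F2] Let $Q$ be a curve that crosses $P$. An arc of $Q\cap T^-$ that misses one of $B,Z$ crosses the other exactly once. The same holds for $T^+$ and $C,Y$. Indeed, an essential arc in a one-holed torus is determined by its slope.
\item[F3] The curves $X_n=\beta^nX$, $n\in\mathbb Z$, are exactly the curves that miss $Y\cup Z$ and have intersection number $2$ with $P$. Any two of them cross. Indeed, in the four-holed sphere $T\setminus(Y\cup Z)$, give $P$ slope $\infty$. The curves meeting $P$ twice are those of integer slope, and the half twist shifts slopes by one. Like $X$, each $X_n$ separates the two sides of $Y$ in this sphere.
\item[F4] Among the non-separating curves that miss $P$, only $Y$ and $Z$ bound discs in $V$, and only $B$ and $C$ bound discs in $W$. Indeed, such a curve is determined by its homology class in $T^\pm$.
\end{description}

\section{Arcs of reducing curves on four-holed spheres}

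Let $\{D,E\}$ be either $\{Y,Z\}$ or $\{B,C\}$. Cutting $T$ along $D\cup E$ gives a four-holed sphere $S$ with boundary circles $D_\pm$ and $E_\pm$. The involution $\alpha$ acts on $S$, interchanging $D_+$ with $D_-$ and $E_+$ with $E_-$. A curve that meets $D\cup E$ is cut into arcs in $S$. A \emph{wave} is such an arc with both ends on the same boundary circle.

\begin{lemma}\label{wave}
Let $Q$ be a reducing curve that meets $D\cup E$. With a suitable choice of labels, $Q$ has a wave $w$ that cuts off from $S$ an annulus $R$, bounded by $E_+$, $w$ and an interval $J\subset D_+$, with the following properties.
\begin{description}
\item[i] The annuli $R$ and $\alpha R$ are disjoint, and the rest of $S$ is an annulus $M$. Every arc of $Q$ outside $R\cup\alpha R$ joins $D_+$ to $D_-$.
\item[ii] Arcs of $Q$ that start on $E_+$ end on $J$, and those that start on $E_-$ end on $\alpha J$. In particular, no side of either of the curves $D,E$ is joined to both sides of the other.
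\item[iii] If a curve $K$ misses $D\cup E$ and meets $R$, then $K\cap R$ consists of parallel arcs with ends on $w$. Each of them separates $E_+$ from $J$ and crosses every arc of $Q$ in $R$.
\end{description}
\end{lemma}

\begin{proof}
The curve $Q$ is null-homotopic in the handlebody in which $D$ and $E$ bound discs. So the cyclic word recording its crossings with $D$ and $E$ has two adjacent letters that cancel. This gives a wave $w$, say with ends on $D_+$. Since $w$ forms no bigon, it cuts off an annulus $R$ containing exactly one of the other three boundary circles. By F1, $\alpha w$ is another wave of $Q$, with ends on $D_-$. If $D_-$ lay in $R$, then $\alpha w$ would lie in $R$ and form a bigon. So we may call the circle in $R$ by the name $E_+$. Among the waves on $D_+$ that cut off $E_+$, choose $w$ so that $R$ is maximal.

(i) The arc $\alpha w$ starts outside $R$ and misses $w$, so it misses $R$. Likewise $w$ misses $\alpha R$. Hence $R$ and $\alpha R$ are disjoint, and what remains is an annulus $M$. Any further arc of $Q$ in $M$ with both ends on $D_+$ would cut off a disc from $M$. This disc is not a bigon, so it would contain $w$, and adding it to $R$ would contradict maximality. Applying $\alpha$ rules out arcs with both ends on $D_-$.

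(ii) An arc starting on $E_+$ stays in $R$, and it cannot return to $E_+$ without forming a bigon. For $E_-$, apply $\alpha$.

(iii) Since $K\neq E$, the curve $K$ is not contained in $R$. Each arc of $K\cap R$ has its ends on $w$ and cuts off a disc from $R$. This disc is not a bigon, so it contains $J$. The discs are therefore nested. Every arc of $Q$ in $R$ has an end on $J$, and it must leave each of these discs, or else it would form a bigon with $D$.
\end{proof}

\begin{definition}
For a reducing curve $Q$, put $\|Q\|=Q\cdot Y+Q\cdot Z$.
\end{definition}

\begin{lemma}\label{small}
Let $Q\neq P$ be a reducing curve. Then $\|Q\|\ge2$ and $Q\cdot P\ge4$. If $Q\cdot P=4$, then $\|Q\|=2$.
\end{lemma}

\begin{proof}
The only separating curve in $T^\pm$ is its boundary, so $P$ cuts $Q$ into $Q\cdot P\ge 2$ pieces. For either choice of $\{D,E\}$, at least two pieces miss $D\cup E$. This is clear if $Q$ misses $D\cup E$. Otherwise $P$ meets $R$, because it separates $D$ from $E$. Then $w$ contains such a piece by Lemma \ref{wave}(iii), and $\alpha w$ contains another.

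So two pieces miss $Y\cup Z$, and two pieces miss $B\cup C$. By F2, each of the latter crosses $Y\cup Z$ exactly once. All three assertions follow.
\end{proof}

The next lemma is the main step. A wave for $V$ that crossed $P$ too often would contradict Lemma \ref{wave} for $W$.

\begin{lemma}\label{twice}
If $\{D,E\}=\{Y,Z\}$, the wave $w$ of Lemma \ref{wave} crosses $P$ exactly twice.
\end{lemma}

\begin{proof}
By symmetry we may assume $D=Y$ and $E=Z$. We have seen that $P$ meets $R$. Suppose that $P\cap R$ has more than one arc. By Lemma \ref{wave}(iii), the two arcs nearest to $Z_+$ are opposite sides of a rectangle in $R\cap T^+$. Its other sides $a_1,a_2\subset w$ are arcs of $Q\cap T^+$, and the part $a_0$ of $w$ between them is an arc of $Q\cap T^-$. See Figure \ref{fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (2,-1) rectangle (4.4,1);
\draw[very thick] (0,1) -- (6,1) arc (90:-90:1) -- (0,-1);
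\draw (0,-1.3) -- (0,1.3);
\draw (5.8,0) circle (0.45);
\draw (2,-1) -- (2,1);
\draw (4.4,-1) -- (4.4,1);
\draw[dashed] (3.4,-1.3) -- (3.4,1.3);
\draw[dashed] (6.25,0) -- (7.4,0);
\node at (5.8,0) {\small $Z_+$};
\node[left] at (0,0) {$J$};
\node[above] at (1,1) {$w$};
\node[left] at (2,0) {$P$};
\node[right] at (4.4,0) {$P$};
\node[left] at (3.4,0) {$C$};
\node[right] at (7.4,0) {$B$};
\node[above] at (2.7,1) {$a_1$};
\node[below] at (2.7,-1) {$a_2$};
\node[above] at (5.6,1) {$a_0$};
\end{tikzpicture}
\end{center}
\caption{The annulus $R$, if $P$ were to cross it more than once}\label{fig}
\end{figure}

These three arcs miss $Y\cup Z$. By F2, $a_0$ crosses $B$ once, and each of $a_1,a_2$ crosses $C$ once. Since $C$ misses $P$, it runs across the rectangle from $a_1$ to $a_2$. Thus a subarc of $a_1\cup a_0\cup a_2$ leaves $C$, crosses $B$ once, and returns to the side of $C$ from which it left. So $Q$ joins one side of $C$ to both sides of $B$. This contradicts Lemma \ref{wave}(ii) for the pair $\{B,C\}$.
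\end{proof}

\begin{proposition}\label{main}
Let $Q\ne P$ be a reducing curve, and put $y=Q\cdot Y$ and $z=Q\cdot Z$. There is an integer $n$ such that
\[
Q\cdot X_n\le |y-z|-2\qquad\text{and}\qquad Q\cdot X_m>y+z\quad\text{for all } m\ne n .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{small}, $Q$ meets $Y\cup Z$. Apply Lemma \ref{wave}, and assume by symmetry that $D=Y$ and $E=Z$. Draw the core of $M$ close to the boundary circle $w\cup(Y_+\setminus J)$. By Lemma \ref{twice} it crosses $P$ twice. It is not peripheral in $S$, and it is not isotopic to $P$ because it separates $Y_+$ from $Y_-$. By F3 it is isotopic to some $X_n$.

The core crosses $Q$ once for each endpoint of an arc of $Q$ on $Y_+\setminus J$. Of the $y$ endpoints on $Y_+$, the interval $J$ contains the two ends of $w$ and the ends of the $z$ arcs coming from $Z_+$. Hence $Q\cdot X_n\le y-z-2$.

Now let $m\neq n$. The curve $X_m$ is $\alpha$-invariant and does not lie in $M$, so it meets both $R$ and $\alpha R$. By Lemma \ref{wave}(iii) it crosses every arc of $Q$ in $R\cup\alpha R$, and it crosses $w$ at least twice. The remaining arcs join $Y_+$ to $Y_-$, so $X_m$ crosses them too, by F3. There are $y+z$ arcs in all, so $Q\cdot X_m>y+z$.
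\end{proof}

We now restate this in terms of $\Gamma$. For $g\in\mathcal H_2$, the pair $\{gY,gZ\}$ depends only on $gP$, by F4.

\begin{definition}
The curves $gY$ and $gZ$ are the \emph{meridians} of $gP$. The \emph{height} of $gP$ relative to a reducing curve $Q$ is
\[
h_Q(gP)=Q\cdot gY+Q\cdot gZ=\|g^{-1}Q\| .
\]
\end{definition}

By Lemma \ref{small}, $h_Q(gP)=0$ if and only if $gP=Q$. Put $P_n^\pm=\beta^n\delta^{\pm1}P$. The meridians of $P_n^+$ are $X_n,Z$, and those of $P_n^-$ are $X_n,Y$. So for $Q\neq P$, Proposition \ref{main} gives an integer $n$ with
\begin{equation}\label{descent}
\begin{aligned}
\min\{h_Q(P_n^+),\,h_Q(P_n^-)\}&\le h_Q(P)-2,\\
\min\{h_Q(P_m^+),\,h_Q(P_m^-)\}&> h_Q(P)\qquad\text{for all } m\neq n .
\end{aligned}
\end{equation}

The next proposition is known \cite{Sc,ST}. We include it because it follows quickly from \eqref{descent}.

\begin{proposition}\label{local}
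The group $\mathcal H_2$ is transitive on the vertices of $\Gamma$. The maximal simplices containing $P$ are the distinct triangles $\triangle_n=\{P,P_n^+,P_n^-\}$, $n\in\mathbb Z$, and any two of these meet only in $P$.
\end{proposition}

\begin{proof}
Given a reducing curve $Q$, choose $g$ to minimize $\|g^{-1}Q\|$. Applying \eqref{descent} to $g^{-1}Q$ shows that $g^{-1}Q=P$. This proves transitivity.

The curves $P$ and $P_n^\pm$ are all distinct, since they have different pairs of meridians. In the model, the planes of $P$ and $\delta P$ meet in the vertical axis, which meets $T$ in four points. So $P\cdot\delta P=4$ by Lemma \ref{small}. Hence $\triangle_0=\{P,\delta P,\delta^2P\}$ is a simplex, and so is $\triangle_n=\beta^n\triangle_0$.

Conversely, suppose $Q\cdot P=4$. Then $h_Q(P)=2$ by Lemma \ref{small}. By \eqref{descent} some $P_n^\pm$ has height zero, and so equals $Q$. Thus the $P_n^\pm$ are all the neighbors of $P$. By transitivity, meridians of adjacent vertices never cross. For $m\neq n$ the curves $X_m$ and $X_n$ do cross, so neither of $P_m^\pm$ is adjacent to either of $P_n^\pm$.
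\end{proof}

\section{The tree and a presentation for $\mathcal H_2$}

\begin{proof}[Proof of Theorem \ref{tree}]
By Proposition \ref{local}, $\Gamma$ is a union of triangles that meet only at corners, so it deformation retracts onto $\tilde\Gamma$. Fix a vertex $Q$ of $\Gamma$ and measure heights relative to $Q$. By transitivity, \eqref{descent} says the following at every vertex $v\neq Q$ of $\Gamma$.
\begin{description}
\item[a] Some neighbor of $v$ is lower than $v$.
\item[b] Only one triangle at $v$ has another corner that is not higher than $v$.
\end{description}
By (a), every vertex is joined to $Q$, so $\tilde\Gamma$ is connected.

Suppose $\tilde\Gamma$ contains an embedded cycle. The cycle passes through at least two vertices of $\Gamma$, so a highest one $v$ has positive height, and $v\neq Q$. Next to $v$ on the cycle are the barycenters of two different triangles. Each of these triangles has a second corner on the cycle, and that corner is not higher than $v$. This contradicts (b). So $\tilde\Gamma$ is a tree.

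For the algorithm, specify curves by normal coordinates in a fixed triangulation of $T$. Their images under $\beta^{\pm1}$ and $\delta^{\pm1}$ can be computed, and removing bigons computes intersection numbers and decides isotopy. To join $P$ to $Q$, start with $g=1$. While $\|g^{-1}Q\|>0$, try $n=0,\pm1,\pm2,\dots$ until one of the elements $g'=g\beta^n\delta^{\pm1}$ satisfies $\|(g')^{-1}Q\|<\|g^{-1}Q\|$. Then move from $gP$ to $g'P$ through the barycenter of $g\triangle_n$, and replace $g$ by $g'$. By \eqref{descent} each search succeeds, and we reach $Q$ in at most $\|Q\|/2$ moves. A barycenter is reached through any one of its corners.

To join two arbitrary vertices, join each of them to $P$ and delete all backtracking from the combined path. In a tree, what remains is the shortest path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation}]
Let $e$ be the edge of $\tilde\Gamma$ from $P$ to the barycenter of $\triangle_0$. Write $H_P$, $H_\triangle$ and $H_e$ for the stabilizers of $P$, $\triangle_0$ and $e$. By Proposition \ref{local}, $\mathcal H_2$ is transitive on the edges of $\tilde\Gamma$, and it never takes a corner to a barycenter. A group acting on a tree with a single edge as fundamental domain is the free product of the stabilizers of its two ends, amalgamated over the stabilizer of the edge \cite[I.4.1, Theorem 6]{Se}. Thus
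\[
\mathcal H_2=H_P\underset{H_e}{\ast}H_\triangle .
\]

Both $\alpha$ and $\gamma$ lie in $H_e$. Conversely, let $f\in H_e$. By F4, $f$ preserves the pairs $\{Y,Z\}$ and $\{B,C\}$. It also preserves $X$, the only other meridian of a corner of $\triangle_0$. After multiplying by $\gamma$ if necessary, $f$ preserves $T^-$ and $T^+$, and hence each curve of the chain $Z,B,X,C$. After multiplying by $\alpha$ if necessary, it preserves the orientation of $Z$. Consecutive curves of the chain cross once, so it then preserves all four orientations. The complement of the chain is a disc, so $f=1$ by the Alexander method \cite[Section 2.3]{FM}. Since $\gamma$ moves $Z$ and $\alpha$ reverses it, we obtain
\[
H_e=\langle\alpha,\gamma\mid\alpha^2=\gamma^2=(\alpha\gamma)^2=1\rangle\cong\mathbb Z_2\oplus\mathbb Z_2 .
\]

The powers of $\beta$ act simply transitively on the triangles at $P$. So each element of $H_P$ is uniquely $\beta^nf$ with $n\in\mathbb Z$ and $f\in H_e$. The relations of $H_e$, together with $\alpha\beta\alpha\beta^{-1}=1$ and $\gamma\beta\gamma=\alpha\beta$, bring any word in $\alpha,\beta,\gamma$ to this form. They therefore present $H_P$, and
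\[
H_P\cong(\mathbb Z\oplus\mathbb Z_2)\rtimes\mathbb Z_2 .
\]

Likewise, the powers of $\delta$ act simply transitively on the corners of $\triangle_0$. So each element of $H_\triangle$ is uniquely $\delta^kf$ with $k\in\mathbb Z_3$ and $f\in H_e$. The relations of $H_e$, together with $\delta^3=\alpha\delta\alpha\delta^{-1}=1$ and $\delta=\gamma\delta^2\gamma$, bring any word in $\alpha,\gamma,\delta$ to this form. They therefore present $H_\triangle$, and
\[
H_\triangle\cong(\mathbb Z_3\rtimes\mathbb Z_2)\oplus\mathbb Z_2 .
\]
Amalgamating these two presentations over $H_e$ gives (i) and (ii).
\end{proof}

\end{document}
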